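\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pk}{\mathfrak{p}_k}
\newcommand{\Lvol}{\mathrm{Lvol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\title{A short proof of the trace formula\\ at a degenerate critical level.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Camus' semi-classical trace formula at a totally degenerate critical point of real principal type, in every dimension and for a singularity of every finite order. One dilation of phase space at fixed time, followed by Taylor's formula in time, replaces the normal forms and the Mellin analysis of the earlier proofs. We obtain the complete expansion and its three leading coefficients. The proof also shows that the original statement needs two corrections, which concern the Weyl terms and the leading logarithmic coefficient.\medskip\\
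Keywords : Semi-classical analysis; Trace formula; Degenerate critical points.
\end{abstract}

\section{Introduction.}
Let $P_h$ be a self-adjoint $h$-admissible operator on $L^2(\R^n)$ with principal symbol $p_0$. Its eigenvalues $\lambda_j(h)$ at a distance of order $h$ from an energy $E$ are measured by
\begin{equation}\label{gamma}
\gamma(E,\varphi,h)=\sum_{|\lambda_j(h)-E|\leq\varepsilon}\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big).
\end{equation}
For a regular value $E$ of $p_0$, the behavior of this sum as $h\to0$ is governed by the Liouville volume and the periodic orbits of the surface $\Sigma_E=p_0^{-1}(E)$, see \cite{Gut,DG}. At a critical value the equilibria contribute as well.

Non-degenerate critical points were studied by Brummelhuis, Paul and Uribe \cite{BPU} and by Khuat-Duy \cite{KD}. Camus then considered points where $p_0-E$ vanishes to an order $k>2$. He treated extrema in \cite{C1}, found the leading term for singularities of real principal type with $k\geq 2n$ in \cite{C2}, and gave a complete expansion in all dimensions in \cite{C3}. The main theorem of \cite{C3} is our subject.

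The proofs known to us, in \cite{C2,C3} and in the companion paper \cite{C4}, follow a common plan. The critical point is blown up, and the phase is brought to one of three monomial forms on the charts of a partition of unity. The model integrals are expanded by means of Mellin transforms and Bernstein--Sato polynomials. Finally the local residues are reassembled into invariant quantities.

We integrate in a different order. The WKB method expresses the localized trace through integrals
\begin{equation*}
\int\hat\varphi(t)\,G(t,t/h)\,dt,\qquad G(t,\lambda)=\int e^{-i\lambda F(t,z)}a(t,z)\,dz,
\end{equation*}
and we regard $t$ and $\lambda$ as independent variables. The full phase $tF(t,z)$ has a singular critical set, but $F(t,\cdot)$ has just one critical point. The dilation $z=|\lambda|^{-1/k}w$ then shows that $G$ is $|\lambda|^{-2n/k}$ times a smooth function of $(t,|\lambda|^{-1/k})$. This step needs no charts and produces no logarithm. The remaining integral in $t$ is expanded by Taylor's formula, and every logarithm comes from $\int_h^1dt/t$.

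The tools are classical. The WKB representation is also the starting point of \cite{C3}. Dilation followed by a Taylor expansion is used for extrema in \cite{C4} and for monomial phases in \cite{NM}, and we control it by the usual regularization of oscillatory integrals \cite[\S7.8]{Hor}. Lemma \ref{time} is an easy case of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS} (see also \cite{GG}), and we include its proof. That lemma is mentioned in \cite{C4} as the motivation for a more general problem. Our observation is that, once $z$ has been integrated out, the easy case is already enough. No result of \cite{C1,C2,C3,C4} is used.

\section{Hypotheses and main result.}
We write $z=(x,\xi)$. The operator $P_h$ is self-adjoint, its domain contains $\mathcal{S}(\R^n)$, and for all large $N$
\begin{equation*}
P_h=\sum_{j<N}h^jp_j^w(x,hD_x)+h^NR_N(h).
\end{equation*}
Here $R_N(h)$ is uniformly bounded on $L^2$, and each derivative of each $p_j$ is bounded by a multiple of a fixed tempered weight \cite{Rob}. We put $\hat\varphi(t)=\int e^{its}\varphi(s)ds$. The hypotheses are those of \cite{C3}.\medskip\\
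$(H_1)$ \textit{The $p_j$ are real, and $p_0^{-1}([E_c-\varepsilon_0,E_c+\varepsilon_0])$ is compact for some $\varepsilon_0>0$.}\medskip\\
$(H_2)$ \textit{The only critical point of $p_0$ on $\Sigma_{E_c}$ is $z_0$, and}
\begin{equation*}
p_0(z_0+z)=E_c+\pk(z)+\Oh(|z|^{k+1}),
\end{equation*}
\textit{where $\pk$ is a homogeneous polynomial of degree $k>2$.}\medskip\\
$(H_3)$ $\hat\varphi\in C_0^\infty(\R)$.\medskip\\
$(H_4)$ \textit{$\nabla\pk$ does not vanish on $C(\pk)=\{\theta\in\mathbb{S}^{2n-1}:\pk(\theta)=0\}$.}\medskip\\
Let $\Theta\in C_0^\infty(]E_c-\varepsilon,E_c+\varepsilon[)$ be equal to 1 near $E_c$, and let $\psi\in C_0^\infty(\R^{2n})$ be equal to 1 near $z_0$. The part of (\ref{gamma}) which is localized at $z_0$ is
\begin{equation}\label{local}
\gamma_{z_0}(E_c,\varphi,h)=\frac{1}{2\pi}\Tr\int_\R e^{\frac ih tE_c}\hat\varphi(t)\,\psi^w(x,hD_x)\,e^{-\frac ih tP_h}\,\Theta(P_h)\,dt.
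\end{equation}
\textbf{The measure on the line.} Let $\Lvol$ be the image of the surface measure $d\theta$ of $\mathbb{S}^{2n-1}$ under $\pk$. It is finite and compactly supported. By Euler's identity and $(H_4)$, 0 is a regular value of $\pk$ on the sphere. Hence $\Lvol$ has a smooth density $\Lvol(u)$ near $u=0$, namely the Liouville volume of $\{\pk(\theta)=u\}$. It can therefore be paired with any distribution which is smooth outside the origin. We set
\begin{equation*}
\alpha=\frac{2n}{k},\qquad \varphi_1(s)=\varphi(s+p_1(z_0)).
\end{equation*}
For $\alpha\notin\N$ we use the homogeneous distributions
\begin{equation*}
u_\pm^{-\alpha}=\prod_{j=1}^{2n}\frac{1}{j-\alpha}\;\frac{d^{2n}}{du^{2n}}\,u_\pm^{2n-\alpha},
\end{equation*}
which are the normalized derivatives of \cite{C3}.

\begin{theorem}\label{main}
Assume $(H_1)$ to $(H_4)$, with $\supp\,\hat\varphi\subset\,]-T,T[$. If $\psi$ is supported in a sufficiently small neighborhood of $z_0$, which depends on $T$, then as $h\to0$
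\begin{equation}\label{expansion}
\gamma_{z_0}(E_c,\varphi,h)\sim W(h)+h^{\frac{2n}{k}-n}\sum_{m=0,1}\sum_{j=0}^\infty h^{\frac jk}\log(h)^m\Lambda_{j,m}(\varphi).
\end{equation}
Here $\Lambda_{j,m}\in\mathcal{S}'(\R)$, and $\Lambda_{j,1}=0$ unless $(2n+j)/k\in\N^*$. The Weyl part is the finite sum
\begin{equation*}
W(h)=\sum_{1\leq l<2n/k}h^{l-n}W_l(\varphi),
\end{equation*}
where $W_l(\varphi)$ is a linear combination of $\hat\varphi(0),\dots,\hat\varphi^{(l-1)}(0)$. In particular $W=0$ if $k\geq2n$, or if $\hat\varphi$ vanishes near 0. The leading terms are as follows.\medskip\\
(1) If $k>2n$, then $\gamma_{z_0}=h^{\alpha-n}\Lambda_{0,0}(\varphi)+\Oh(h^{\frac{2n+1}{k}-n}\log h)$, with
\begin{equation}\label{case1}
\Lambda_{0,0}(\varphi)=\frac{1}{(2\pi)^nk}\sum_\pm\langle s_\pm^{\alpha-1},\varphi_1\rangle\int_{\{\pm\pk>0\}}|\pk(\theta)|^{-\alpha}d\theta.
\end{equation}
(2) If $2n/k=q$ is an integer, then $\gamma_{z_0}-W=h^{q-n}\log(h)\Lambda_{0,1}(\varphi)+\Oh(h^{q-n})$, with
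\begin{equation}\label{case2}
\Lambda_{0,1}(\varphi)=-\frac{1}{(2\pi)^nk\,(q-1)!}\,\frac{d^{q-1}\Lvol}{du^{q-1}}(0)\int_\R s^{q-1}\varphi_1(s)\,ds.
\end{equation}
(3) If $k<2n$ and $2n/k\notin\N$, then $\gamma_{z_0}-W=h^{\alpha-n}\Lambda_{0,0}(\varphi)+\Oh(h^{\frac{2n+1}{k}-n}\log h)$, with
\begin{equation}\label{case3}
\Lambda_{0,0}(\varphi)=\frac{1}{(2\pi)^nk}\sum_\pm\langle s_\pm^{\alpha-1},\varphi_1\rangle\,\langle u_\pm^{-\alpha},\Lvol\rangle.
\end{equation}
\end{theorem}

The shift by $p_1(z_0)$ is explained at the end of \cite{C3}. Apart from it, Theorem \ref{main} differs in two places from the statement in the arXiv version of that paper. Both changes are necessary.

\begin{remark}\label{rweyl}
{\rm The sum $W$ is not displayed in \cite{C3}, where the contribution of $\{t=0\}\times\Sigma_{E_c}$ is set aside in section 4. It is nevertheless part of (\ref{local}). We show in section 6 that $W_1(\varphi)\neq0$ when $k<2n$, $\psi\geq0$, $\hat\varphi(0)\neq0$ and $C(\pk)\neq\emptyset$. This is in line with the order $h^{1-n}$ which \cite{C3} gives for the global trace in that range.}
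\end{remark}

\begin{remark}
{\rm In \cite{C3}, formula (\ref{case2}) appears without the factor $-1/(k(q-1)!)$ and with $|s|^{q-1}$ in place of $s^{q-1}$. The coefficients of an asymptotic expansion are unique, so the proof below shows that it has to be replaced by (\ref{case2}). For $q=1$, the factor $-1/k$ agrees with the remark on the case $2n=k$ in section 6 of \cite{C3}, which is written in terms of $\log(1/h)$.}
\end{remark}

The proof also gives the following property. It is stated in \cite{C3} for the leading coefficient and anticipated there for the others.

\begin{corollary}\label{cor}
Every $\Lambda_{j,m}$ is smooth outside the point $p_1(z_0)$.
\end{corollary}

\section{Oscillatory representation.}
This section is the standard WKB construction, and it does not use $(H_4)$. The trace norm of $\psi^w$ is $\Oh(h^{-n})$. Since $\varphi\in\mathcal{S}(\R)$, the spectral theorem gives
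\begin{equation*}
\Big\|\varphi\Big(\frac{P_h-E_c}{h}\Big)(1-\Theta(P_h))\Big\|=\Oh(h^\infty).
\end{equation*}
So $\Theta(P_h)$ can be dropped from (\ref{local}). We conjugate by a translation of phase space, and replace $P_h$ by $P_h-E_c-hp_1(z_0)$ and $\varphi$ by $\varphi_1$. This does not change $\supp\,\hat\varphi$, and from now on
\begin{equation*}
z_0=0,\qquad E_c=0,\qquad p_1(0)=0.
\end{equation*}
We write $U(t)=e^{-itP_h/h}$, $e_\xi(x)=e^{ix\cdot\xi/h}$ and $B_\delta=\{|z|\leq\delta\}$. We assume that $\supp\,\psi\subset B_\delta$, where $\delta$ is small. Two textbook formulas are needed.\medskip\\
\textbf{(A) Change of quantization} \cite[Chapters 7 and 9]{DS}. Put
\begin{equation*}
\psi_\nu=\frac{1}{\nu!}\Big(\frac{\partial_x\cdot\partial_\xi}{2i}\Big)^\nu\psi,\qquad \psi_{(N)}=\sum_{\nu<N}h^\nu\psi_\nu,
\end{equation*}
and let $\chi\in C_0^\infty(\R^n)$ be real and equal to 1 for $|x|\leq2\delta$. Then $\psi^w$ differs from $\psi_{(N)}(x,hD_x)\circ\chi$, in the left quantization, by an operator whose symbol is $\Oh(h^N)$ in $\mathcal{S}(\R^{2n})$. Thus, in trace norm,
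\begin{equation}\label{A}
\psi^w=(2\pi h)^{-n}\int\langle\,\cdot\,,\chi e_\xi\rangle_{L^2}\;\psi_{(N)}(\cdot,\xi)e_\xi\,d\xi+\Oh(h^{N-n}).
\end{equation}
\textbf{(B) Action on a WKB function} \cite[Chapter IV]{Rob}. Let $p$ be one of the $p_j$, let $a\in C_0^\infty(\R^n)$, and let $S$ be real and smooth near $\supp\,a$. Put $\sigma(x,y)=\int_0^1\nabla S(x+s(y-x))ds$. Then, in $L^2$,
\begin{equation}\label{B}
p^w(e^{\frac ihS}a)=e^{\frac ihS}\sum_{|\beta|<N}\frac{h^{|\beta|}}{\beta!}D_y^\beta\Big[(\partial_\xi^\beta p)\Big(\frac{x+y}{2},\sigma(x,y)\Big)a(y)\Big]_{y=x}+\Oh(h^N).
\end{equation}
The estimate is uniform when $S$ and $a$ depend smoothly on parameters in a compact set.

\begin{lemma}\label{wkb}
For $\delta$ small there are smooth functions $F$, $a_0,a_1,\dots$ on $[-T,T]\times B_{3\delta}$, with $F$ real and $\supp\,a_\nu(t,\cdot)\subset B_{2\delta}$, such that for every $N$
\begin{gather}
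\gamma_{z_0}=\frac{h^{-n}}{(2\pi)^{n+1}}\sum_{\nu<N}h^\nu\int_\R\hat\varphi(t)\,G_\nu(t,t/h)\,dt+\Oh(h^{N-n}),\label{rep}\\
G_\nu(t,\lambda)=\int e^{-i\lambda F(t,z)}a_\nu(t,z)\,dz.\notag
\end{gather}
\end{lemma}
\textit{Proof.} Let $\Phi_t$ be the Hamiltonian flow of $p_0$. Let $\kappa_t(y,\xi)=(x,\xi)$, where $x$ is the position component of $\Phi_t(y,\xi)$. Since $\nabla p_0=\Oh(|z|^2)$, both $\Phi_t$ and $\kappa_t$ are smooth maps of the form $z+\Oh(|z|^2)$, uniformly for $|t|\leq T$. For small $\delta$, the map $\kappa_t$ is therefore a diffeomorphism from $B_{4\delta}$ onto a neighborhood of $B_{3\delta}$, and $\kappa_t(B_\delta)\subset B_{2\delta}$. The method of characteristics gives a smooth real function $S(t,x,\xi)$ on $[-T,T]\times B_{3\delta}$ with
\begin{equation}\label{HJ}
\partial_tS+p_0(x,\partial_xS)=0,\qquad S|_{t=0}=x\cdot\xi,\qquad (x,\partial_xS)=\Phi_t\circ\kappa_t^{-1}(x,\xi).
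\end{equation}
By (\ref{B}) and (\ref{HJ}), for $a$ supported in $B_{2\delta}$ we have in $L^2(\R^n_x)$
\begin{equation*}
(hD_t+P_h)(e^{\frac ihS}a)=\frac hi\,e^{\frac ihS}\Big(\partial_t+v\cdot\partial_x+v_0+\sum_{j=1}^{N-1}h^jM_j\Big)a+\Oh(h^{N+1}),
\end{equation*}
where
\begin{equation*}
v=(\partial_\xi p_0)(x,\partial_xS),\qquad v_0=\tfrac12\,\mathrm{div}_xv+ip_1(x,\partial_xS).
\end{equation*}
The $M_j$ are differential operators in $x$. Their coefficients are polynomials in the $x$-derivatives of $S$ and in the functions $(\partial^\beta p_l)(x,\partial_xS)$. We solve successively
\begin{equation}\label{transport}
(\partial_t+v\cdot\partial_x+v_0)a_\nu=-\sum_{j=1}^\nu M_ja_{\nu-j},\qquad a_\nu|_{t=0}=\psi_\nu.
\end{equation}
These are linear ordinary differential equations along the curves $t\mapsto\kappa_t(z)$, so $a_\nu(t,\cdot)$ is supported in $\kappa_t(B_\delta)$. Since $U(t)$ is unitary, Duhamel's formula gives
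\begin{equation*}
U(t)\big(\psi_{(N)}(\cdot,\xi)e_\xi\big)=e^{\frac ihS}\sum_{\nu<N}h^\nu a_\nu+\Oh_{L^2}(h^N),
\end{equation*}
uniformly for $|t|\leq T$ and $|\xi|\leq\delta$. Together with (\ref{A}), this yields
\begin{equation*}
\Tr\,(U(t)\psi^w)=(2\pi h)^{-n}\sum_{\nu<N}h^\nu\int e^{\frac ih(S-x\cdot\xi)}a_\nu\,dz+\Oh(h^{N-n}).
\end{equation*}
By (\ref{HJ}) we have $S-x\cdot\xi=-tF$, where
\begin{equation}\label{F}
F(t,z)=\int_0^1p_0\big(x,\partial_xS(st,x,\xi)\big)ds.
\end{equation}
Integration against $\hat\varphi(t)/2\pi$ gives (\ref{rep}). \hfill$\blacksquare$

\section{Classical dynamics near the equilibrium.}
We need only the following information on the phase and the amplitudes. Part (ii) serves to control the coefficients of the expansion as distributions in $\varphi$.

\begin{lemma}\label{jets}
(i) Uniformly for $|t|\leq T$ we have $F(t,z)=\pk(z)+\Oh(|z|^{k+1})$. If $\delta$ is small, there is $c>0$ such that
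\begin{equation}\label{grad}
|\nabla_zF(t,z)|\geq c|z|^{k-1}\quad\text{on }[-T,T]\times B_{3\delta}.
\end{equation}
(ii) The Taylor coefficients at $z=0$ of $F(t,\cdot)$ and of $a_\nu(t,\cdot)$ are polynomials in $t$, and $a_0(t,0)=1$.
\end{lemma}
\textit{Proof.} The last identity of (\ref{HJ}) gives $\partial_xS=\xi+\Oh(|z|^2)$, so the first claim follows from (\ref{F}). By Euler's identity, a critical point of $\pk$ is a zero of $\pk$. Hence $(H_4)$ says that $\nabla\pk\neq0$ outside the origin. Now (\ref{grad}) follows from homogeneity and from $\nabla_zF=\nabla\pk+\Oh(|z|^k)$.

For (ii) we use induction on the degree $d$ in $z$. The function $f=tF$ satisfies $\partial_tf=p_0(x,\xi-\partial_xf)$ and $f|_{t=0}=0$. The terms of degree $d$ on the right involve only terms of $f$ of degree at most $d-k+2<d$. So the Taylor coefficients of $f$ are polynomials which vanish at $t=0$. Those of $F$, $v$, $v_0$ and of the coefficients of $M_j$ are then polynomials too.

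Next, $v=\Oh(|z|^2)$ and $v_0=\Oh(|z|)$, because $p_1(0)=0$. Hence (\ref{transport}) expresses the $t$-derivative of the terms of degree $d$ of $a_\nu$ through the terms of lower degree and through $a_0,\dots,a_{\nu-1}$. We conclude by induction on $\nu$ and $d$. The case $\nu=d=0$ reads $\partial_ta_0(t,0)=0$, so $a_0(t,0)=\psi(0)=1$. \hfill$\blacksquare$

\section{Rescaling and oscillatory integrals.}
We first study $G_\nu$ at fixed $t$. We use the Fourier transforms
\begin{equation}\label{Y}
Y_\pm(u)=\int s_\pm^{\alpha-1}e^{-isu}ds=\lim_{\eta\to0^+}\Gamma(\alpha)(\eta\pm iu)^{-\alpha}.
\end{equation}
The limit holds in $\mathcal{S}'(\R)$, and locally uniformly outside the origin.

\begin{lemma}\label{scale}
There are functions $g_\nu^\pm\in C^\infty([-T,T]\times[0,1])$ such that
\begin{equation*}
G_\nu(t,\pm\lambda)=\lambda^{-\alpha}g_\nu^\pm(t,\lambda^{-1/k}),\qquad\lambda\geq1.
\end{equation*}
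The Taylor coefficients of $r\mapsto g^\pm_\nu(t,r)$ at $r=0$ are polynomials in $t$, and
\begin{equation}\label{top}
g_0^\pm(t,0)=\frac1k\langle Y_\pm,\Lvol\rangle.
\end{equation}
\end{lemma}
\textit{Proof.} Put $r=\lambda^{-1/k}$ and $z=rw$. For $r>0$ we find
\begin{equation*}
g_\nu^\pm(t,r)=\int e^{\mp iF_r(t,w)}a_\nu(t,rw)\,dw,\qquad F_r(t,w)=r^{-k}F(t,rw).
\end{equation*}
Let $\Omega=\{(t,r,w):|t|\leq T,\ 0\leq r\leq1,\ r|w|<3\delta\}$. We say that $b\in C^\infty(\Omega)$ has order $\mu$ if, for all $l,j,\beta$,
\begin{equation*}
|\partial_t^l\partial_r^j\partial_w^\beta b|\leq C_{l,j,\beta}\langle w\rangle^{\mu+j-|\beta|},\qquad\langle w\rangle=(1+|w|^2)^{1/2}.
\end{equation*}
On $\Omega$ we have $r\leq C\langle w\rangle^{-1}$. So $f(t,rw)$ has order 0 whenever $f$ is smooth on $[-T,T]\times B_{3\delta}$. By Taylor's formula $F=\sum_{|\beta|=k}z^\beta f_\beta(t,z)$ with smooth $f_\beta$. Hence $F_r=\sum w^\beta f_\beta(t,rw)$ extends smoothly to $\Omega$, has order $k$, and satisfies $F_0=\pk$.

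By (\ref{grad}), $|\nabla_wF_r|\geq c|w|^{k-1}$ on $\Omega$. Thus $(1+|\nabla_wF_r|^2)^{-1}$ has order $2-2k\leq-k$, and the operator
\begin{equation*}
K_rb=\frac{b}{1+|\nabla_wF_r|^2}\mp i\,\mathrm{div}_w\Big(\frac{b\,\nabla_wF_r}{1+|\nabla_wF_r|^2}\Big)
\end{equation*}
lowers the order by $k$. Its transpose leaves $e^{\mp iF_r}$ unchanged. Therefore, for $r>0$ and any $M$,
\begin{equation}\label{ibp}
g_\nu^\pm(t,r)=\int e^{\mp iF_r}\,K_r^M\big[a_\nu(t,rw)\big]\,dw.
\end{equation}
The integrand vanishes for $r|w|>2\delta$, so it extends by zero to a smooth function on $[-T,T]\times[0,1]\times\R^{2n}$. Its derivatives of order $N$ in $(t,r)$ are $\Oh(\langle w\rangle^{(k+1)N-kM})$. Since $M$ is arbitrary, $g_\nu^\pm$ is smooth up to $r=0$, and we may differentiate under the integral sign.

At $r=0$, the $j$-th derivative in $r$ of the integrand depends on $t$ only through finitely many Taylor coefficients of $F$ and $a_\nu$, and it depends on them polynomially. By Lemma \ref{jets} it is a polynomial in $t$, of degree bounded independently of $w$. So its integral is a polynomial in $t$.

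It remains to compute $g_0^\pm(t,0)=\int e^{\mp i\pk}K_0^M1\,dw$. Take $\chi_0\in C_0^\infty(\R^{2n})$ equal to 1 near 0. The functions $b_\eta=(1-\chi_0)e^{-\eta|w|^k}$ have order 0, uniformly for $0\leq\eta\leq1$. Integration by parts and dominated convergence give, as $\eta\to0^+$,
\begin{equation*}
\int e^{\mp i\pk-\eta|w|^k}dw=\int e^{\mp i\pk}\big(\chi_0e^{-\eta|w|^k}+K_0^Mb_\eta\big)dw\longrightarrow\int e^{\mp i\pk}K_0^M1\,dw.
\end{equation*}
In polar coordinates the left side equals
\begin{equation*}
\frac{\Gamma(\alpha)}{k}\int_{\mathbb{S}^{2n-1}}(\eta\pm i\pk(\theta))^{-\alpha}d\theta=\frac1k\big\langle\Gamma(\alpha)(\eta\pm iu)^{-\alpha},\Lvol\big\rangle.
\end{equation*}
Since $\Lvol$ is smooth near 0, (\ref{Y}) gives (\ref{top}). \hfill$\blacksquare$\medskip\\
\textbf{The integral in time.}\\
We put $\alpha_j=(2n+j)/k$. We denote by $\Pf\int_0^\infty$ Hadamard's finite part, that is, the constant term in the expansion of $\int_\eta^{1/\eta}$ in powers of $\eta$ and $\log\eta$ as $\eta\to0^+$. For $\beta\notin\N$ and $f\in\mathcal{S}(\R)$ we have $\Pf\int_0^\infty t^{-\beta}f(\pm t)dt=\langle t_\pm^{-\beta},f\rangle$, see \cite[\S3.2]{Hor}.

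\begin{lemma}\label{time}
Let $H\in C^\infty([0,\infty[^2)$ vanish for $t\geq T$. Assume that $H(t,\lambda)=\lambda^{-\alpha}g(t,\lambda^{-1/k})$ for $\lambda\geq1$, where $g(t,r)$ is smooth up to $r=0$. Put $c_j(t)=\partial_r^jg(t,0)/j!$. Then, as $h\to0$,
\begin{equation}\label{sal}
\begin{split}
\int_0^\infty H(t,t/h)\,dt\sim{}&\sum_{j\geq0}h^{\alpha_j}\,\Pf\!\int_0^\infty t^{-\alpha_j}c_j(t)\,dt
-\sum_{j:\ \alpha_j\in\N}h^{\alpha_j}\log(h)\,\frac{c_j^{(\alpha_j-1)}(0)}{(\alpha_j-1)!}\\
&+\sum_{l\geq0}\frac{h^{l+1}}{l!}\,\Pf\!\int_0^\infty\lambda^l\,\partial_t^lH(0,\lambda)\,d\lambda.
\end{split}
\end{equation}
\end{lemma}
\textit{Proof.} Fix $N$, choose $J$ with $\alpha_J>N+1$, and write
\begin{equation*}
H(t,\lambda)=\mathbf{1}_{\{\lambda\geq1\}}\sum_{j<J}c_j(t)\lambda^{-\alpha_j}+R(t,\lambda).
\end{equation*}
Taylor's formula for $g$ gives $|\partial_t^lR|\leq C_l(1+\lambda)^{-\alpha_J}$. We substitute $t=h\lambda$ and expand $R$ in its first argument :
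\begin{equation*}
\int_0^\infty R(t,t/h)\,dt=\sum_{l<N}\frac{h^{l+1}}{l!}\int_0^\infty\lambda^l\,\partial_t^lR(0,\lambda)\,d\lambda+\Oh(h^{N+1}).
\end{equation*}
The term with index $j$ contributes $h^{\alpha_j}\int_h^\infty t^{-\alpha_j}c_j\,dt$. Integrating the Taylor expansion of $c_j$ over $[h,1]$, we obtain
\begin{equation*}
\int_h^\infty t^{-\alpha_j}c_j\,dt\sim\Pf\!\int_0^\infty t^{-\alpha_j}c_j\,dt-\sum_{l\geq0}\frac{c_j^{(l)}(0)}{l!}\,\omega_{l+1-\alpha_j}(h),
\end{equation*}
where $\omega_s(h)=h^s/s$ for $s\neq0$ and $\omega_0(h)=\log h$. This gives the first two sums of (\ref{sal}). For $l<N$, the remaining coefficient of $h^{l+1}/l!$ is
\begin{equation*}
\int_0^\infty\lambda^l\,\partial_t^lR(0,\lambda)\,d\lambda-\sum_{j<J,\ \alpha_j\neq l+1}\frac{c_j^{(l)}(0)}{l+1-\alpha_j}=\Pf\!\int_0^\infty\lambda^l\,\partial_t^lH(0,\lambda)\,d\lambda.
\end{equation*}
Since $N$ is arbitrary, the lemma follows. \hfill$\blacksquare$

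\section{Proof of the main result.}
We split each integral of (\ref{rep}) at $t=0$. By Lemma \ref{scale}, we can apply Lemma \ref{time} to
\begin{equation*}
H(t,\lambda)=\hat\varphi(\pm t)\,G_\nu(\pm t,\pm\lambda),\qquad t,\lambda\geq0,
\end{equation*}
and each $c_j(t)$ is the product of $\hat\varphi(\pm t)$ and a polynomial independent of $\varphi$. After multiplication by $h^\nu$, the three sums of (\ref{sal}) give respectively
\begin{itemize}
\item[(a)] $h^{\nu+\alpha_j}$ times a linear combination of finite parts $\Pf\int_0^\infty t^\beta\hat\varphi(\pm t)dt$,
\item[(b)] $h^{\nu+\alpha_j}\log(h)$, with $\alpha_j\in\N$, times a linear combination of derivatives of $\hat\varphi$ at 0,
\item[(c)] $h^{\nu+l+1}$ times a linear combination of $\hat\varphi(0),\dots,\hat\varphi^{(l)}(0)$.
\end{itemize}
All these coefficients are tempered distributions in $\varphi$. We have $\nu+\alpha_j=\alpha_{j+k\nu}$, and every integer which is at least $\alpha$ is one of the $\alpha_j$. The terms (c) with exponent less than $\alpha$ form $W$. This proves (\ref{expansion}), and with it the remainder estimates in (1), (2) and (3).

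Moreover each $\Lambda_{j,m}$ is the Fourier transform of a distribution which, for large $\pm t$, is a finite combination of powers of $|t|$. Such a transform is smooth outside the origin. Undoing the shift by $p_1(z_0)$, we obtain Corollary \ref{cor}.

We now compute the leading coefficients. They come from $\nu=j=0$, where $c_0(t)=k^{-1}\langle Y_\pm,\Lvol\rangle\,\hat\varphi(\pm t)$ by (\ref{top}).\medskip\\
\textbf{Cases (1) and (3) : $\alpha$ is not an integer.}\\
Only (a) contributes to the power $h^\alpha$, so
\begin{equation*}
\Lambda_{0,0}(\varphi)=\frac{1}{(2\pi)^{n+1}k}\sum_\pm\langle Y_\pm,\Lvol\rangle\,\langle t_\pm^{-\alpha},\hat\varphi\rangle.
\end{equation*}
For non-integer $\alpha$ we have \cite[\S3.2]{Hor}
\begin{equation*}
\begin{pmatrix}Y_+\\Y_-\end{pmatrix}=\Gamma(\alpha)\begin{pmatrix}e^{-i\pi\alpha/2}&e^{i\pi\alpha/2}\\e^{i\pi\alpha/2}&e^{-i\pi\alpha/2}\end{pmatrix}\begin{pmatrix}u_+^{-\alpha}\\u_-^{-\alpha}\end{pmatrix}.
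\end{equation*}
This matrix is symmetric, so we can exchange the roles of $\Lvol$ and $\hat\varphi$ :
\begin{equation*}
\sum_\pm\langle Y_\pm,\Lvol\rangle\,\langle t_\pm^{-\alpha},\hat\varphi\rangle=\sum_\pm\langle u_\pm^{-\alpha},\Lvol\rangle\,\langle Y_\pm,\hat\varphi\rangle.
\end{equation*}
By Fourier inversion, $\langle Y_\pm,\hat\varphi\rangle=2\pi\langle s_\pm^{\alpha-1},\varphi\rangle$. This proves (\ref{case3}) for every non-integer $\alpha$. If $\alpha<1$, then $u_\pm^{-\alpha}$ is locally integrable, and the definition of $\Lvol$ turns (\ref{case3}) into (\ref{case1}).\medskip\\
\textbf{Case (2) : $\alpha=q$ is an integer.}\\
The two half-lines give
\begin{equation*}
\Lambda_{0,1}(\varphi)=-\frac{\hat\varphi^{(q-1)}(0)}{(2\pi)^{n+1}k\,(q-1)!}\,\big\langle Y_++(-1)^{q-1}Y_-,\Lvol\big\rangle.
\end{equation*}
We have $s_+^{q-1}+(-1)^{q-1}s_-^{q-1}=s^{q-1}$. By (\ref{Y}), the distribution in the bracket is therefore $2\pi i^{q-1}\delta_0^{(q-1)}$, and the bracket equals $2\pi(-i)^{q-1}\Lvol^{(q-1)}(0)$. Since $\hat\varphi^{(q-1)}(0)=i^{q-1}\int s^{q-1}\varphi(s)ds$, we obtain (\ref{case2}). This completes the proof of Theorem \ref{main}. \hfill$\blacksquare$\medskip\\
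\textbf{The first Weyl term.}\\
We finally justify Remark \ref{rweyl}. Let $k<2n$. The function $G_0(0,\lambda)=\int e^{-i\lambda p_0}\psi\,dz$ is $\Oh(|\lambda|^{-\alpha})$ by Lemma \ref{scale}, and so it is integrable. Hence the image of $\psi\,dz$ under $p_0$ has a continuous density $\rho_\psi$. The term (c) with $\nu=l=0$ gives
\begin{equation*}
W_1(\varphi)=\frac{\hat\varphi(0)}{(2\pi)^{n+1}}\int_\R G_0(0,\lambda)\,d\lambda=\frac{\hat\varphi(0)}{(2\pi)^n}\,\rho_\psi(0).
\end{equation*}
If $C(\pk)\neq\emptyset$, then $\pk$ changes sign by $(H_4)$. So $p_0$ has zeros on every small sphere around $z_0$. These are regular points of $p_0$, near which $\psi=1$. For $\psi\geq0$ it follows that $\rho_\psi(0)>0$.

\begin{thebibliography}{99}
\bibitem{BPU} R. Brummelhuis, T. Paul and A. Uribe, Spectral estimates around a critical level, Duke Math. J. \textbf{78} (1995), 477--530.
\bibitem{BS} J. Br\"uning and R. Seeley, Regular singular asymptotics, Adv. Math. \textbf{58} (1985), 133--148.
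\bibitem{C1} B. Camus, A semi-classical trace formula at a totally degenerate critical level, arXiv:math/0610308.
\bibitem{C2} B. Camus, Contributions of non-extremum critical points to the semi-classical trace formula, arXiv:math/0403007.
\bibitem{C3} B. Camus, Spectral estimates for degenerate critical levels, arXiv:math/0503719.
\bibitem{C4} B. Camus, Asymptotic approximation of degenerate fiber integrals, arXiv:math/0503505.
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \textit{Spectral asymptotics in the semi-classical limit}, London Math. Soc. Lecture Note Series 268, Cambridge University Press, 1999.
\bibitem{DG} J. J. Duistermaat and V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, Invent. Math. \textbf{29} (1975), 39--79.
\bibitem{GG} D. Grieser and M. J. Gruber, Singular asymptotics lemma and push-forward theorem, arXiv:math/0009161.
\bibitem{Gut} M. Gutzwiller, Periodic orbits and classical quantization conditions, J. Math. Phys. \textbf{12} (1971), 343--358.
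\bibitem{Hor} L. H\"ormander, \textit{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{KD} D. Khuat-Duy, A semi-classical trace formula for Schr\"odinger operators in the case of a critical energy level, J. Funct. Anal. \textbf{146} (1997), 299--351.
\bibitem{NM} T. Nagano and N. Miyazaki, Oscillatory integrals with phase functions of positive real powers and asymptotic expansions, arXiv:2203.13047.
\bibitem{Rob} D. Robert, \textit{Autour de l'approximation semi-classique}, Progress in Mathematics 68, Birkh\"auser, 1987.
\end{thebibliography}

\end{document}
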